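\documentclass[oneside,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\alph*)}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\NN}{\mathbb N}
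\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\one}{\mathbf 1}

\title{Non-cubes and the Taylor tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Stoll's conjecture that excision with respect to a finite non-inane shape is equivalent to $n$-excision for some $n$, and we compute $n$ from the M\"obius function.
More generally, we attach a dimension to every shape, finite or not.
If the dimension is finite, the shape has the same excisive functors as the cube of that dimension; otherwise all polynomial functors are excisive for it.
Finally we show that in infinite dimension there are uncountably many notions of excision that come from no cube.
\end{abstract}

\tableofcontents

\section{Introduction}

Goodwillie's calculus \cite{Goo92,Goo03} approximates a functor by $n$-excisive ones, that is, by functors taking strongly cocartesian $(n+1)$-cubes to cartesian cubes.
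These approximations form the Taylor tower.
In \cite{Sto}, Stoll replaces the cube by a map of posets $\sigma\colon\check S\to L$.
He calls a functor \emph{$\sigma$-excisive} if it turns every $L$-diagram that is the left Kan extension of its restriction to $\check S$ into a limit diagram.
For a class of maps called \emph{shapes} he constructs universal $\sigma$-excisive approximations, and he assembles them into the \emph{Taylor graph}, which contains the Taylor tower.
A related notion for parametrised $\infty$-categories is studied by Hilman and Linskens \cite{HL}.

The basic problem is whether the graph contains anything new.
One discards the \emph{inane} shapes, which impose no condition.
For a finite non-inane shape, Stoll proves that $\sigma$-excisive implies $N$-excisive for some $N$, and deduces that graph and tower have the same limit \cite[Theorem~B]{Sto}.
When moreover $L$ is a cube, he proves that $\sigma$-excisive is equivalent to $n$-excisive for some $n$ \cite[Theorem~C]{Sto}.
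He conjectures that the assumption on $L$ can be dropped.
We are not aware of any later progress on this question.

Our first theorem proves the conjecture and identifies $n$.
The codomain $L$ of a shape is a lattice.
For $s\in L$, let $\rk(s)$ be the least number of elements of $\sigma(\check S)$ with join $s$, and let $\mu$ denote the M\"obius function of $L$.

\begin{introthm}\label{thm:A}
Let $\sigma\colon\check S\to L$ be a finite non-inane shape.
Then a functor is $\sigma$-excisive if and only if it is $(m-1)$-excisive, where
\[ m=\max\{\rk(s)\mid s\in L,\ \mu(0,s)\neq0\}<\infty . \]
In particular the Taylor graph of finite non-inane shapes is the Taylor tower.
\end{introthm}

\noindent
This is Corollary~\ref{cor:finite}.
The source of the functor only needs finite colimits, and the target only finite limits.

Shapes need not be finite, and the formula above has no meaning for infinite ones.
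We obtain it as a special case of a homological invariant $\dim\sigma\in\NN\cup\{\infty\}$ of an arbitrary shape (Definition~\ref{def:dim}), for which we prove the following in Theorem~\ref{thm:main}.

\begin{introthm}\label{thm:B}
Let $\sigma$ be any shape.
If $\dim\sigma$ is finite, then $\sigma$-excisive is equivalent to $(\dim\sigma-1)$-excisive.
Otherwise every $n$-excisive functor, for every $n$, is $\sigma$-excisive.
\end{introthm}

Thus no shape of any cardinality produces a notion that lies strictly between two stages of the tower, or that is incomparable with one of them.
It is then natural to ask whether every non-inane shape is equivalent to a cube once infinite cubes are allowed.
This is false (Proposition~\ref{prop:weakest} and Theorem~\ref{thm:many}).

\begin{introthm}\label{thm:C}
All infinite cubes define the same notion of excision, and it is the weakest one defined by a non-inane shape.
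However, there are uncountably many non-inane shapes whose classes of excisive functors from spectra to spectra are pairwise distinct and differ from that of every cube.
\end{introthm}

\noindent
We do not classify the shapes of infinite dimension.

The idea behind Theorem~\ref{thm:B} is to generalize the fact that a strongly cocartesian cube of spectra is strongly cartesian.
For a finite shape, the diagrams of spectra that are left Kan extended along $\sigma$ turn out to be right Kan extended from a certain subposet $H\subseteq L$, and the dimension is the number of elements of $H$ needed to obtain $0$ as a meet.
A priori $H$ could depend on the coefficients, in which case $\sigma$-excision would depend on a prime.
The main point (Lemma~\ref{lem:char}) is that this does not happen.

We also use Goodwillie's delooping and classification of homogeneous functors, and the device of translating a diagram by an element of its indexing poset, due to Rezk \cite{Rez} and Stoll.
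Our compactness argument follows the pattern of the de~Bruijn--Erd\H{o}s theorem \cite{BE}.
Theorem~\ref{thm:C} rests on Lin's theorem \cite{Lin}, in the form given by Nikolaus and Scholze \cite{NS}; for the role of the Tate construction in linking homogeneous functors, see Kuhn \cite{Kuh}.

\paragraph{Structure of this paper.}
Section~\ref{sec:notation} fixes notation and recalls what we need from \cite{Sto}.
Section~\ref{sec:dim} introduces the dimension and computes it for finite shapes.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:compare}, and Theorem~\ref{thm:C} in Section~\ref{sec:infinite}.

\section{Notation and conventions}\label{sec:notation}

We use $\infty$-categories as in \cite{HTT,HA}, enlarging the universe when necessary.
We write $\Sp$ for the $\infty$-category of spectra and $\Sph$ for the sphere spectrum.

\begin{notation}
Subsets of posets carry the induced order, and $P_{\le s}$, $P_{>s}$, and so on have their usual meaning.
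We write $\cP(V)$ for the poset of subsets of $V$, and $[n]=\{0,\dots,n\}$.
A poset $P$, with realization $|P|$, is \emph{$R$-acyclic} if its augmented normalized chain complex $\tilde C(P;R)$ is exact; in particular it is then non-empty.
We omit $R$ when $R=\ZZ$.

If $P$ has a least element $0$, a diagram $Y$ on $P$ is \emph{cartesian} if it exhibits $Y(0)$ as the limit of $Y|_{P_{>0}}$.
In a stable $\infty$-category, $\tfib Y$ denotes the fiber of $Y(0)\to\lim_{P_{>0}}Y$.
A pointwise limit of cartesian diagrams is cartesian.
For $P=\cP(V)$ the limit may be taken over the non-empty finite subsets, since these are homotopy initial.
\end{notation}

\begin{definition}[{\cite[Sections 3 and 5.3]{Sto}}]
A \emph{shape} is a map of posets $\sigma\colon\check S\to L$ such that $L$ has all joins, $0$ lies in the image of $\sigma$, and the poset
\[ \check S_{s,t,k}=\{x\in\check S\mid\sigma(x)\le s,\ \sigma(k)\le t\vee\sigma(x)\} \]
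is contractible whenever $s,t\in L$ and $k\in\check S$ satisfy $\sigma(k)\le t\vee s$.
It is \emph{finite} if both posets are, and \emph{inane} if some $s>0$ has no non-zero element of $\sigma(\check S)$ below or equal to it.

A diagram $X\colon L\to\cC$ is \emph{$\sigma$-cocartesian} if it is the left Kan extension of $X\circ\sigma$ along $\sigma$.
A functor $F\colon\cC\to\cD$ is \emph{$\sigma$-excisive} if $FX$ is cartesian for all such $X$.
\end{definition}

For a set $V$, the \emph{cube} $\iota_V$ is the shape given by the inclusion of the subsets with at most one element into $\cP(V)$.
If $V$ has $m<\infty$ elements, then $\iota_V$-excisive means $(m-1)$-excisive.
In particular a functor is $(-1)$-excisive when all its values are terminal.

\begin{convention}\label{conv}
Throughout, $\sigma\colon\check S\to L$ is a shape and $G=\sigma(\check S)\subseteq L$.
We assume that $\cC$ has finite colimits and, if $\sigma$ is infinite, all colimits of size at most the larger of the cardinalities of $\check S$ and $L$.
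We assume that $\cD$ has finite limits and limits indexed by $L_{>0}$.
We set $\rk(0)=0$, and $\rk(s)=\infty$ if $s$ is not a finite join of elements of $G$.
\end{convention}

\begin{lemma}\label{lem:image}
A diagram is $\sigma$-cocartesian if and only if it is left Kan extended from $G$.
\end{lemma}

\begin{proof}
It suffices that $\sigma^{-1}(L_{\le s})\to G_{\le s}$ is homotopy terminal for all $s$.
Its comma category under $\sigma(k)\in G_{\le s}$ is $\check S_{s,0,k}$, which is contractible.
\end{proof}

Hence every left Kan extension from a subposet of $G$ is $\sigma$-cocartesian, and so is every constant diagram.
The $\sigma$-cocartesian diagrams are closed under colimits and retracts, and under finite limits if $\cC$ is stable.
As $G_{\le s}$ has a least element, the property is preserved and detected by the forgetful functors from both overcategories and undercategories of $\cC$.

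\begin{lemma}[{\cite[Sections 3.3, 3.4, and 6]{Sto}}]\label{lem:stoll}\leavevmode
\begin{enumerate}
\item If $X$ is $\sigma$-cocartesian, then so is its translate $X(t\vee-)$ for every $t\in L$.
\item Let $Y$ be a diagram on a poset with finite joins. If there is an element $u>0$ such that all maps $Y(s)\to Y(s\vee u)$ are equivalences, then $Y$ is cartesian.
\item The inclusion of a non-empty downward closed subset of $\cP(V)$ is a shape.
\end{enumerate}
\end{lemma}

The next lemma is a variant of the argument for indirect maps in \cite[Section~4.1]{Sto}.

\begin{lemma}\label{lem:restrict}
Let $M\subseteq L$ contain $0$.
If $FX|_M$ is cartesian for all $\sigma$-cocartesian $X$, then $F$ is $\sigma$-excisive.
\end{lemma}

\begin{proof}
The assumption, applied to the translates of $X$, gives $FX\simeq\lim_{u\in M_{>0}}FX(-\vee u)$.
Each term is cartesian by Lemma~\ref{lem:stoll}~b).
\end{proof}

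\begin{remark}\label{rem:epi}
A map $X\to Y$ is an \emph{epimorphism} if $Y\amalg_XY\to Y$ is an equivalence or, equivalently, if each $\Map(Y,Z)\to\Map(X,Z)$ has empty or contractible fibers.
Epimorphisms are preserved by cobase change and by functors that preserve pushouts, and they are detected pointwise in presheaves.
In a stable $\infty$-category they are equivalences.
If $W$ is an acyclic space, then its suspension is contractible, so $W\to *$ is an epimorphism.
\end{remark}

\section{The dimension of a shape}\label{sec:dim}

This section is combinatorial and homological; no excisive functors occur in it.
An \emph{ideal} of $L$ is a downward closed subset that contains $0$ and is closed under binary joins.
We write $I\vee s$ for the ideal generated by an ideal $I$ and an element $s$.

\begin{definition}\label{def:dim}
For an ideal $I$ and $s\in L$, set
\[ W^I_s=G_{\le s}\setminus I \qquad\text{and}\qquad W_s=G_{\le s}\setminus\{0\}. \]
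The ideal $I$ is \emph{$R$-admissible} if $W^I_s$ is $R$-acyclic for all $s\notin I$, and \emph{admissible} if this holds for $R=\ZZ$.
The \emph{dimension} $\dim\sigma$ is the least $m\ge0$ such that $\{0\}$ is the intersection of $m$ admissible ideals, or $\infty$ if there is no such $m$.
The empty intersection is $L$.
\end{definition}

\subsection{Admissible ideals}

\begin{notation}\label{not:Phi}
For an upward closed subset $U$ of a poset, let $R_U$ be the diagram in the derived $\infty$-category of $R$ that is constantly $R$ on $U$ and zero elsewhere.
We abbreviate $R_{L_{\ge g}}$ to $R_{\ge g}$.
Given $t\in L$ and a finite subset $A\subseteq L$, we put
\[ f\colon\cP(A)\to L,\quad f(B)=t\vee\textstyle\bigvee B, \qquad\text{and}\qquad \Phi_{t,A}(Y)=\tfib(Y\circ f). \]
An ideal $I$ \emph{separates $t$ from $A$} if $t\in I$ and $I\cap A=\emptyset$.
\end{notation}

The diagram $R_{\ge g}$ is $\sigma$-cocartesian for $g\in G$, being left Kan extended from $\{g\}$.
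The colimit of $R_{L\setminus I}$ over $G_{\le s}$ is the chain complex of $W^I_s$.
Therefore
\begin{equation}\label{eq:adm}
I\text{ is $R$-admissible}\iff R_{L\setminus I}\text{ is $\sigma$-cocartesian}.
\end{equation}

\begin{lemma}\label{lem:extract}
Let $k$ be a field.
If $\Phi_{t,A}(k_{\ge g})\not\simeq0$ for some $g\in G$, then some $k$-admissible ideal separates $t$ from $A$.
\end{lemma}

\begin{proof}
The diagram $Y(s)=\Phi_{s\vee t,A}(k_{\ge g})$ is a finite limit of translates of $k_{\ge g}$, so it is $\sigma$-cocartesian.
For an ideal $I$ set $Y(I)=\colim_{u\in I}Y(u)$.
This colimit is filtered, so
\[ Y(I)\simeq\tfib(k_{U_I}),\qquad U_I=\{B\subseteq A\mid g\le u\vee f(B)\text{ for some }u\in I\}. \]
As $\cP(A)$ is finite, the value of $U_I$ at the union of a non-empty chain of ideals is attained at a member of the chain.
Since $Y(\{0\})\not\simeq0$, Zorn's lemma yields an ideal $I$ that is maximal subject to $Y(I)\not\simeq0$.

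We have $U_{I\vee t}=U_I$, hence $t\in I$.
If there were an $a\in A\cap I$, the cube $k_{U_I}$ would be constant in the direction of $a$ and $Y(I)$ would vanish.
So $I$ separates $t$ from $A$.

The diagram $Y'(s)=\colim_{u\in I}Y(u\vee s)\simeq Y(I\vee s)$ is a colimit of translates of $Y$, and so is $\sigma$-cocartesian.
It is constant on $I$, and it vanishes outside $I$ by maximality.
The fiber of the map from the constant diagram $Y'(0)$ to $Y'$ is thus $Y(I)\otimes k_{L\setminus I}$.
Since $k$ is a retract of a shift of $Y(I)$, the diagram $k_{L\setminus I}$ is $\sigma$-cocartesian, and \eqref{eq:adm} applies.
\end{proof}

We next pass from positive characteristic to characteristic zero.
The posets $W^I_s$ may be infinite, so $\FF_p$-acyclic does not formally imply $\QQ$-acyclic.
We get around this by mapping them to finite posets.

\begin{lemma}\label{lem:char}
Let $p$ be a prime.
If an $\FF_p$-admissible ideal $I$ separates $t$ from $A$, then $\Phi_{t,A}(\QQ_{\ge g})\not\simeq0$ for some $g\in G$.
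\end{lemma}

\begin{proof}
For $x\in G$ let $U(x)=\{B\subseteq A\mid x\le f(B)\}$, so that $\QQ_{\ge x}\circ f=\QQ_{U(x)}$.
For $B\subseteq A$ consider the finite set
\[ Q_B=\{U(x)\mid x\in G\setminus I,\ B\in U(x)\}, \]
ordered by reverse inclusion.
Then $x\mapsto U(x)$ is a map of posets $W^I_{f(B)}\to Q_B$, natural in $B$.
Both posets are empty for $B=\emptyset$, as $t\in I$.
We therefore have a factorization
\[ \Sigma^{-1}\ZZ=\tilde C(Q_\emptyset)\longrightarrow\lim_{B\ne\emptyset}\tilde C(W^I_{f(B)})\longrightarrow\lim_{B\neq\emptyset}\tilde C(Q_B) \]
of the canonical map.
For $B\ne\emptyset$ we have $f(B)\notin I$, so $p$ acts invertibly on the middle term.
The homology of the last term is finitely generated.
The image in it of the generator of $\ZZ$ is divisible by all powers of $p$, and so is a torsion element.
Consequently the cube $B\mapsto\tilde C(Q_B;\QQ)$ is not cartesian.

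This cube is a bounded complex whose terms are finite sums of cubes $\QQ_{U(x)}$ with $x\in G$.
Indeed, a chain $U(x_0)\supsetneq\dots\supsetneq U(x_r)$ contributes $\QQ_{U(x_r)}$ in degree $r$, and the term in degree $-1$ is $\QQ_{U(0)}$.
Hence some $\QQ_{U(x)}$ is not cartesian.
\end{proof}

\begin{proposition}\label{prop:key}
If $\Phi_{t,A}(\ZZ_{\ge g})\not\simeq0$ for some $g\in G$, then, for every field $k$, some $k$-admissible ideal separates $t$ from $A$.
\end{proposition}

\begin{proof}
The complexes $\Phi_{t,A}(\ZZ_{\ge g})$ are perfect.
A non-zero one stays non-zero modulo some prime, so by Lemmas~\ref{lem:extract} and~\ref{lem:char} one of them is rationally non-zero.
That one is non-zero over every field, and we apply Lemma~\ref{lem:extract} again.
\end{proof}

\subsection{Reduction to finite lattices}

In this subsection we show that a lower bound on the dimension is always witnessed by a finite part of $L$.

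\begin{lemma}\label{lem:complement}
Let $K$ be an ideal such that $W_u$ is acyclic for all $u\in K_{>0}$.
Then there is an admissible ideal $I$ with $I\cap K=\{0\}$.
\end{lemma}

\begin{proof}
Let $U$ be the upward closure of $K_{>0}$.
The poset $G_{\le s}\cap K_{>0}$ is the directed union of the $W_u$ with $u\in K_{\le s}$.
It is therefore acyclic for $s\in U$ and empty otherwise.
So $\ZZ_U$ is the left Kan extension of the constant diagram on $G\cap K_{>0}$, and is $\sigma$-cocartesian.

Choose an ideal $I$ that is maximal subject to $I\cap K=\{0\}$.
Then $s\notin I$ if and only if $u\vee s\in U$ for some $u\in I$.
Thus $\ZZ_{L\setminus I}\simeq\colim_{u\in I}\ZZ_U(u\vee-)$ is $\sigma$-cocartesian.
\end{proof}

\begin{notation}
Let $\mathcal M$ be the directed poset of finite subsets of $L$ that contain $0$ and are closed under joins.
Each $M\in\mathcal M$ is a lattice, whose meets may differ from those of $L$.
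Put
\[ H_M=\{t\in M\mid\Phi_{t,M_{>t}}(\ZZ_{\ge g})\not\simeq0\text{ for some }g\in G\}. \]
Taking $g=0$ shows that $H_M$ contains the greatest element of $M$.
Note also that an ideal $I$ separates $t\in M$ from $M_{>t}$ exactly when $I\cap M=M_{\le t}$.
\end{notation}

\begin{proposition}\label{prop:witness}
Let $0\le n<\dim\sigma$.
Then there is an $M\in\mathcal M$ in which $0$ is not the meet of $n$ or fewer elements of $H_M$.
In particular $M\neq\{0\}$.
\end{proposition}

\begin{proof}
Suppose not.
Then for every $M$ there are $t^M_1,\dots,t^M_n\in H_M$ with meet $0$ in $M$.
Choose an ultrafilter on $\mathcal M$ containing all sets $\mathcal M_{\ge M}$, and define ideals
\[ I_i=\{s\in L\mid s\le t^M_i\text{ for almost all }M\}. \]
If $s$ lies in all of them, there is an $M\ni s$ with $s\le t_i^M$ for all $i$.
So $I_1\cap\dots\cap I_n=\{0\}$.

The $I_i$ need not be admissible, but they have the following property.
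\begin{itemize}
\item[$(*)$] For every field $k$, each finite set $A\subseteq L\setminus I_i$ is disjoint from some $k$-admissible ideal.
\end{itemize}
To see this, choose $M\supseteq A$ such that no element of $A$ lies below or at $t=t^M_i$, and apply Proposition~\ref{prop:key} to $t$ and $M_{>t}$.

Let $K=I_2\cap\dots\cap I_n$ and $u\in K_{>0}$.
For a finite subset $A\subseteq W_u$, the set $A\cup\{u\}$ lies in $K_{>0}$ and so is disjoint from $I_1$.
By $(*)$ it is disjoint from a $k$-admissible ideal $I$.
Then $A\subseteq W^I_u\subseteq W_u$, with $W^I_u$ being $k$-acyclic.
As every cycle has finite support, $W_u$ is $k$-acyclic for all fields $k$, hence acyclic.

By Lemma~\ref{lem:complement} we may replace $I_1$ by an admissible ideal, keeping the total intersection equal to $\{0\}$.
This step used $(*)$ only for $I_1$.
We can therefore repeat it for $I_2,\dots,I_n$ in turn, and obtain $\dim\sigma\le n$, a contradiction.
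\end{proof}

\subsection{Finite shapes}

\begin{proposition}\label{prop:mobius}
If $L$ is finite, then $\dim\sigma=\max\{\rk(s)\mid\mu(0,s)\ne0\}$.
This number is finite if and only if $\sigma$ is not inane.
\end{proposition}

\begin{proof}
All ideals are principal.
Let $H$ be the set of those $t$ for which $L_{\le t}$ is admissible.
As $L_{\le t}$ is the only ideal separating $t$ from $L_{>t}$, Proposition~\ref{prop:key} gives $H_L\subseteq H$.

The algebra $\QQ^L$ has two bases of indicator functions, $(\one_{\ge s})_s$ and $(\one_{\le t})_t$.
We claim that
\begin{equation}\label{eq:span}
\operatorname{span}\{\one_{\ge g}\mid g\in G\}=\operatorname{span}\{\one_{\le t}\mid t\in H\}.
\end{equation}
The basis dual to $(\one_{\le t})_t$ consists of the functionals
\[ \phi_t(y)=\sum_{B\subseteq L_{>t}}(-1)^{|B|}\,y\bigl(t\vee\textstyle\bigvee B\bigr). \]
For $g\in G$, the number $\phi_t(\one_{\ge g})$ is the Euler characteristic of $\Phi_{t,L_{>t}}(\ZZ_{\ge g})$, which vanishes unless $t\in H_L$.
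This proves ``$\subseteq$''.
Conversely, for $t\in H$ and $I=L_{\le t}$, computing the Euler characteristic of each $W^I_s$ gives
\[ \one_{\ge0}-\one_{\le t}=\sum_{x_0<\dots<x_r\text{ in }G\setminus I}(-1)^r\,\one_{\ge x_r}, \]
which proves ``$\supseteq$''.

Taking $n$-fold products in \eqref{eq:span}, we find
\[ \operatorname{span}\{\one_{\ge s}\mid\rk(s)\le n\}=\operatorname{span}\{\one_{\le t_1\wedge\dots\wedge t_n}\mid t_1,\dots,t_n\in H\}. \]
The function $\one_{\le0}=\sum_s\mu(0,s)\one_{\ge s}$ lies in the right-hand side exactly when $\dim\sigma\le n$.
It lies in the left-hand side exactly when $\rk(s)\le n$ for all $s$ with $\mu(0,s)\ne0$.
This proves the formula.

Finally, $\sigma$ is non-inane if and only if $G$ contains all atoms of $L$.
Expanding the product $\one_{\le0}=\prod_{a\text{ atom}}(1-\one_{\ge a})$ shows that $\mu(0,s)$ vanishes unless $s$ is a join of atoms.
So the maximum is finite in the non-inane case.
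An atom $a\notin G$, on the other hand, has $\mu(0,a)=-1$ and $\rk(a)=\infty$.
\end{proof}

\begin{example}\label{ex:cube}
Let $S$ be finite and $G\subseteq\cP(S)$ non-empty and downward closed.
Then $\mu(\emptyset,-)$ never vanishes and $\rk$ is monotone.
So the dimension is $\rk(S)$, the covering number found in \cite[Section~6]{Sto}.
\end{example}

\begin{example}
The M\"obius function cannot be left out.
Let $L=\{\emptyset,1,2,3,12,23,123\}$ be the lattice of intervals in $\{1,2,3\}$, and $G=L\setminus\{123\}$.
The inclusion is a shape: each $G_{s,t,k}$ has a least or a greatest element, or else is, up to symmetry, the zigzag $12>2<23>3$.
The join of the atoms is $123$, which has rank $2$.
But $\mu(\emptyset,123)=0$, so the dimension is $1$.
\end{example}

\section{Comparison with cubes}\label{sec:compare}

We now prove the two implications of Theorem~\ref{thm:B}.
Only the second one uses the structure theory of Goodwillie calculus.

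\subsection{From shapes to cubes}

\begin{proposition}\label{prop:upper}
If $m=\dim\sigma$ is finite, then every $\sigma$-excisive functor $F\colon\cC\to\cD$ is $(m-1)$-excisive.
\end{proposition}

\begin{proof}
For $m=0$ we have $L=G=\{0\}$ and there is nothing to show.
Otherwise let $I_1,\dots,I_m$ be admissible ideals with intersection $\{0\}$.
For each $s>0$ some $W^{I_i}_s$ is acyclic, and in particular $W_s$ is non-empty.

We first show that $F$ inverts every epimorphism $Z\to Y$.
Consider the diagram on $L$ with value $Z$ at $0$ and constant value $Y$ on $L_{>0}$.
For $s>0$, its colimit over $G_{\le s}$ is the tensor $|W_s|\otimes Y$, formed in $\cC_{Z/}$.
This is $Y$, because $W_s$ is non-empty and all mapping spaces out of $Y$ in $\cC_{Z/}$ are empty or contractible.
The diagram is thus $\sigma$-cocartesian.
As $L_{>0}$ has a greatest element, it follows that $F(Z)\to\lim_{L_{>0}}F(Y)\simeq F(Y)$ is an equivalence.

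Now let $Q$ be a strongly cocartesian cube indexed by the subsets of $\{1,\dots,m\}$.
Put $e(x)=\{i\mid x\notin I_i\}$ and define, by left Kan extension in the first variable,
\[ X(s,T)=\colim_{x\in G_{\le s}}Q(T\cup e(x)). \]
Each $X(-,T)$ is $\sigma$-cocartesian and $X(0,-)=Q$.
Hence $FQ\simeq\lim_{s>0}FX(s,-)$, and it suffices to show that $FX(s,-)$ is cartesian for $s>0$.

In $\cC_{Q(\emptyset)/}$ we have $Q(T)\simeq\coprod_{i\in T}Y_i$ with $Y_i=Q(\{i\})$, and therefore
\[ X(s,T)\simeq\coprod_{i\in T}Y_i\ \amalg\ \coprod_{i\notin T}|W^{I_i}_s|\otimes Y_i . \]
Choose $i$ with $s\notin I_i$.
For $T\not\ni i$, the map $X(s,T)\to X(s,T\cup\{i\})$ is a cobase change of $|W^{I_i}_s|\otimes Y_i\to Y_i$.
By Remark~\ref{rem:epi} it is an epimorphism, so $F$ inverts it.
Now Lemma~\ref{lem:stoll}~b) finishes the proof.
\end{proof}

\subsection{From cubes to shapes}

We start with linear functors.
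They are not assumed to preserve infinite colimits, although $\sigma$-cocartesian diagrams may involve such colimits.

\begin{lemma}\label{lem:linear}
Let $\cC$ be pointed, let $\Lambda\colon\cC\to\Sp$ preserve finite colimits, and let $X\colon L\to\cC$ be $\sigma$-cocartesian.
Then $\Lambda X|_M$ is right Kan extended from $H_M$ for every $M\in\mathcal M$.
\end{lemma}

\begin{proof}
Let $t\in M\setminus H_M$ and $A=M_{>t}$, and let $f$ be as in Notation~\ref{not:Phi}.
We claim that
\begin{equation}\label{eq:gap}
\colim_{B\subsetneq A}X(f(B))\longrightarrow X(f(A))
\end{equation}
is an epimorphism.
For $s\in L$, let $y_s$ be the presheaf of spaces on $G$ that is a point on $G_{\le s}$ and empty elsewhere.
For $Z\in\cC$, let $P_Z$ be the presheaf $g\mapsto\Map(X(g),Z)$.
Since $X$ is $\sigma$-cocartesian, $\Map(X(s),Z)\simeq\Map(y_s,P_Z)$ naturally in $s$.
So it suffices to show that $\colim_{B\subsetneq A}y_{f(B)}\to y_{f(A)}$ is an epimorphism.
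At $g\in G$ this map is a homology equivalence, because the cube $\ZZ_{\ge g}\circ f$ is cartesian and hence cocartesian.
Its target there is empty or a point, so the claim follows from Remark~\ref{rem:epi}.

Thus $\Lambda$ inverts \eqref{eq:gap}, and the cube $\Lambda Xf$ is cocartesian, hence cartesian.
The map $f\colon\cP(A)_{>\emptyset}\to M_{>t}$ has the right adjoint $u\mapsto A_{\le u}$, so it is homotopy initial.
Writing $Y=\Lambda X|_M$, we obtain
\[ Y(t)\simeq\lim_{M_{>t}}Y\qquad\text{for all }t\in M\setminus H_M . \]
The right Kan extension $Y'$ of $Y|_{H_M}$ has the same property, since $H_M\subseteq M\setminus\{t\}$.
The unit $Y\to Y'$ is an equivalence on $H_M$, and so everywhere by descending induction on $t$.
\end{proof}

We need the following theorem of Goodwillie \cite[Sections 2 and 3]{Goo03}.
In this generality it is a combination of \cite[6.1.2.4, 6.1.2.9, 6.1.4.7, and 6.1.4.14]{HA}.

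\begin{theorem}[Goodwillie]\label{thm:goodwillie}
Let $\cC$ be pointed with finite colimits, let $F$ be a reduced functor from $\cC$ to spaces, and let $k\ge1$.
Then there is a fiber sequence
\[ P_kF\longrightarrow P_{k-1}F\longrightarrow\Omega^\infty\bigl(\Lambda_k(-,\dots,-)_{h\Sigma_k}\bigr), \]
where $\Lambda_k\colon\cC^k\to\Sp$ is symmetric and preserves finite colimits in each variable.
\end{theorem}

\begin{proposition}\label{prop:lower}
If $0\le n<\dim\sigma$, then every $n$-excisive functor $F\colon\cC\to\cD$ is $\sigma$-excisive.
\end{proposition}

\begin{proof}
Choose $M$ as in Proposition~\ref{prop:witness}, and write $H=H_M$.
By Lemma~\ref{lem:restrict} it is enough to show that $FX|_M$ is cartesian for every $\sigma$-cocartesian $X$.
We first reduce this statement to the setting of Theorem~\ref{thm:goodwillie}.

Composing $F$ with corepresentable functors, we may assume that it takes values in spaces.
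Passing to the overcategory of $X(\max L)$, we may assume that $\cC$ has a terminal object $*$.
For a finite set $U$, let $Z\star U$ be the wide pushout of $|U|$ copies of $Z\to *$.
As $F$ is $n$-excisive,
\[ FX\simeq\lim_{\emptyset\ne U\subseteq[n]}F(X\star U). \]
Each $X\star U$ is $\sigma$-cocartesian, being a colimit of $X$ and constant diagrams, and a choice of element of $U$ lifts it to $\cC_{*/}$.
The restriction of $F$ to $\cC_{*/}$ is $n$-excisive.
So we may assume that $\cC$ is pointed.
Finally, constant diagrams on $M$ are cartesian, since $M_{>0}$ has a greatest element.
We may therefore replace $F$ by the fibers of $F\to F(*)$ and assume that $F$ is reduced.

Now $P_0F\simeq *$ and $P_nF\simeq F$.
Both $\Omega^\infty$ and homotopy orbits of spectra preserve finite limits.
By Theorem~\ref{thm:goodwillie} it remains to show, for $1\le k\le n$, that the diagram
\[ Y\colon M^k\to\Sp,\qquad Y(s_1,\dots,s_k)=\Lambda_k(X(s_1),\dots,X(s_k)) \]
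has cartesian restriction to the diagonal.
Applying Lemma~\ref{lem:linear} in each variable gives
\[ Y(s,\dots,s)\simeq\lim_{(H_{\ge s})^k}Y . \]
In other words, the diagonal is the right Kan extension of $Y|_{H^k}$ along the meet map $H^k\to M$.
By the choice of $M$, this map factors through $M_{>0}$.
So the diagonal is right Kan extended from $M_{>0}$, which means that it is cartesian.
\end{proof}

\subsection{The Taylor graph}

\begin{theorem}\label{thm:main}
Let $\sigma$ be a shape and $F\colon\cC\to\cD$ a functor, with $\cC$ and $\cD$ as in Convention~\ref{conv}.
\begin{enumerate}
\item If $\dim\sigma<\infty$, then $F$ is $\sigma$-excisive if and only if it is $(\dim\sigma-1)$-excisive.
\item If $\dim\sigma=\infty$ and $F$ is $n$-excisive for some $n$, then $F$ is $\sigma$-excisive.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:upper} and~\ref{prop:lower}, noting that a functor with terminal values is excisive for every shape.
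\end{proof}

\begin{corollary}\label{cor:finite}
Let $\sigma$ be a finite non-inane shape and $m=\max\{\rk(s)\mid\mu(0,s)\neq0\}$.
If $\cC$ has finite colimits and $\cD$ has finite limits, then a functor $\cC\to\cD$ is $\sigma$-excisive if and only if it is $(m-1)$-excisive.
Moreover, the finite cubes define an equivalence from $\NN$ to the preorder of finite non-inane shapes, ordered by implication of excision as in \cite[Section~7]{Sto}.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:mobius}.
It shows that the map from $\NN$ is essentially surjective.
The map is full because, for $n\ge0$, the endofunctor $Y\mapsto Y^{\otimes n}$ of $\Sp$ is $n$-excisive but not $(n-1)$-excisive.
\end{proof}

\section{Shapes of infinite dimension}\label{sec:infinite}

In this section we look at the shapes that lie beyond the Taylor tower and prove Theorem~\ref{thm:C}.

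\subsection{Infinite cubes}

\begin{proposition}\label{prop:weakest}
Let $\cC$ be cocomplete and $\cD$ complete.
If $\sigma$ is not inane, then every $\sigma$-excisive functor $F\colon\cC\to\cD$ is $\iota_\NN$-excisive.
The converse holds if $\sigma=\iota_V$ with $V$ infinite.
\end{proposition}

\begin{proof}
Let $Q$ be $\iota_\NN$-cocartesian.
Working in $\cC_{Q(\emptyset)/}$, put $Y_i=Q(\{i\})$ and
\[ Z_s=|W_s|\otimes Q(\NN),\qquad X(s,T)=Z_s\amalg Q(T). \]
The diagram $s\mapsto Z_s$ is left Kan extended from $G_{>0}$, so each $X(-,T)$ is $\sigma$-cocartesian.
Hence $FQ\simeq\lim_{s>0}FX(s,-)$.

Let $s>0$.
Since $W_s$ is non-empty, every $Y_i$ maps to $Z_s$ under $Q(\emptyset)$.
For $Z\in\cC$ consider
\[ \colim_T\Map(X(s,T),Z)\longrightarrow\Map(Z_s,Z), \]
where $T$ runs through the non-empty finite subsets of $\NN$.
Each fiber is the join of the infinitely many non-empty spaces $\Map_{Q(\emptyset)/}(Y_i,Z)$, so it is contractible.
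By the Yoneda lemma every functor to spaces, and hence every functor, sends $X(s,-)$ to a cartesian diagram.
Thus $FQ$ is cartesian.

For the converse, apply Lemma~\ref{lem:restrict} to $M=\cP(V')$ for a countably infinite subset $V'\subseteq V$.
\end{proof}

\subsection{Wide shapes}

From now on all functors go from $\Sp$ to $\Sp$.
By an \emph{element} of a functor $E$ we mean an element of $\pi_0E(\Sph)$.

\begin{definition}
A \emph{wide shape} is the inclusion of a downward closed subset $G\subseteq\cP(V)$, where $V$ is countably infinite, $G$ contains all singletons, and $\rk$ is unbounded on the finite subsets of $V$.
\end{definition}

Wide shapes are not inane, and $\iota_\NN$ is one of them.
Let $\tau$ be wide, $S\subseteq V$ finite, and $X$ a $\tau$-cocartesian diagram.
Then $X|_{\cP(S)}$ is cocartesian for the shape $G_{\le S}\subseteq\cP(S)$, so Example~\ref{ex:cube} and Proposition~\ref{prop:lower} show:
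\begin{equation}\label{eq:wide}
\text{if $E$ is $n$-excisive and $n<\rk(S)$, then $EX|_{\cP(S)}$ is cartesian.}
\end{equation}
By Lemma~\ref{lem:restrict} all $n$-excisive functors are $\tau$-excisive, and so $\dim\tau=\infty$.

We distinguish wide shapes using functors with trivial Taylor tower.
The first lemma says that any element of such a functor is killed by some wide shape.

\begin{lemma}\label{lem:kill}
Let $x$ be an element of a functor $F$ with $P_nF\simeq0$ for all $n$.
Then there is a wide shape $\sigma$ such that every map from $F$ to a $\sigma$-excisive functor sends $x$ to zero.
\end{lemma}

\begin{proof}
For a finite set $U$, let $J(U)$ be the cofiber of the fold map $\bigoplus_U\Sph\to\Sph$.
Recall from \cite[Section~1]{Goo03} that $P_nE=\colim_rT_n^rE$, where
\[ T_n^rE(Y)\simeq\lim_{\emptyset\ne U_1,\dots,U_r\subseteq[n]}E\bigl(Y\otimes J(U_1)\otimes\dots\otimes J(U_r)\bigr). \]
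For $U\subseteq[n]^r$ put $J_{n,r}(U)=\bigotimes_{i=1}^rJ(\pr_iU)$.
On non-empty sets, the map $U\mapsto(\pr_iU)_i$ is left adjoint to taking products, so it is homotopy initial.
The fiber of $E\to T^r_nE$ is therefore
\begin{equation}\label{eq:fiber}
Y\longmapsto\tfib E(Y\otimes J_{n,r}(-)).
\end{equation}
This functor has trivial Taylor tower if $E$ does, since each $P_k$ commutes with finite limits and with precomposition by exact functors.

Set $E_0=F$ and $x_0=x$.
Given $E_{n-1}$ with trivial Taylor tower and an element $x_{n-1}$ of it, choose $r_n\ge1$ such that $x_{n-1}$ vanishes in $T_n^{r_n}E_{n-1}$.
Let $E_n$ be the fiber of $E_{n-1}\to T_n^{r_n}E_{n-1}$, and lift $x_{n-1}$ to an element $x_n$ of $E_n$.

Let $V$ be the disjoint union of the sets $V_n=[n]^{r_n}$ for $n\ge1$.
A \emph{cross} in $V_n$ is a subset of the form
\[ \{v\in V_n\mid v_i=a_i\text{ for some }i\},\qquad a\in V_n. \]
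Let $G$ consist of the finite $U\subseteq V$ such that each $U\cap V_n$ is contained in a cross.
No $n$ crosses cover $V_n$, since in each coordinate we can choose a value used by none of them.
So $\rk(V_n)>n$, and the inclusion $\sigma\colon G\to\cP(V)$ is a wide shape.
Define
\[ X(U)=\colim_N\bigotimes_{n=1}^NJ_{n,r_n}(U\cap V_n), \]
with transition maps induced by $\Sph=J_{n,r_n}(\emptyset)\to J_{n,r_n}(U\cap V_n)$.

We check that $X$ is $\sigma$-cocartesian.
Expanding the cofibers that define $J$, each term of the colimit is built by finite colimits from diagrams that are $\Sph$ if certain conditions $a_{n,i}\in\pr_i(U\cap V_n)$ all hold, and zero otherwise.
Here there is at most one condition for each pair $(n,i)$, and $n\le N$.
Such a diagram depends only on $U\cap B$, where $B\in G$ is a union of one cross from each of $V_1,\dots,V_N$.
Hence it is left Kan extended from $\cP(B)\subseteq G$, as required.

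By \eqref{eq:fiber}, the total fiber of $FX$ on the subsets of $V_1\cup\dots\cup V_N$ is $E_N(\Sph)$.
So $\tfib FX\simeq\lim_NE_N(\Sph)$, and the compatible elements $x_N$ show that $x$ lifts to $\pi_0\tfib FX$.
For a $\sigma$-excisive functor $F'$ we have $\tfib F'X\simeq0$, so every map $F\to F'$ sends $x$ to zero.
\end{proof}

The second lemma produces an element that survives countably many prescribed wide shapes.
We recall its two ingredients.

For a wide shape $\tau\colon G\to\cP(V)$ and a spectrum $Y$, let $Y\star_\tau-$ be the left Kan extension of the diagram on $G$ that is $Y$ at $\emptyset$ and zero elsewhere.
Put $T_\tau E(Y)=\lim_{U\ne\emptyset}E(Y\star_\tau U)$.
(For $\tau=\iota_\NN$ this is the functor $\lim_nT_nE$ studied by Eldred \cite{Eld}.)
Stoll's version of Rezk's lemma \cite[Section~3.4]{Sto} says that, for each $\tau$-cocartesian $X$, the canonical map $EX\to(T_\tau E)X$ factors through a cartesian diagram.
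In particular it is null on total fibers.

Secondly, put $\Theta_aY=\Sigma(S^{-a\,\mathrm{sgn}}\otimes Y\otimes Y)_{hC_2}$ for $a\ge0$, where $\mathrm{sgn}$ is the sign representation.
There is a natural equivalence $(Y\otimes Y)^{tC_2}\simeq\lim_a\Theta_aY$ \cite[Section~16]{GM}.
The Tate diagonal is thus a natural map
\begin{equation}\label{eq:tate}
Y\longrightarrow\lim_a\Theta_aY,
\end{equation}
and it is a $2$-completion if $Y$ is bounded below \cite[Theorem~III.1.7]{NS}.
Let $\mathcal B$ be the class of bounded below spectra whose homotopy groups are finite $2$-groups.
Then \eqref{eq:tate} is an equivalence on $\mathcal B$.
The class $\mathcal B$ is closed under finite limits and, by the homotopy orbit spectral sequence, under each $\Theta_a$.

\begin{lemma}\label{lem:survive}
Let $(\tau_l)_{l\in\NN}$ be wide shapes.
Then there are a map $F\to F'$ and an element $x$ of $F$ with non-zero image, such that $P_nF\simeq0$ for all $n$ and $F'$ is $\tau_l$-excisive for all $l$.
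\end{lemma}

\begin{proof}
Choose a sequence $(l_j)_{j\ge1}$ in which every natural number occurs infinitely often.
For each $j$, write $\tau=\tau_{l_j}$, choose a finite set $S_j$ of rank greater than $2^{j-1}$ for $\tau$, and set
\[ R_jE(Y)=\lim_{\emptyset\ne U\subseteq S_j}E(Y\star_\tau U). \]
The canonical map $E\to R_jE$ factors through $T_\tau E$.
By \eqref{eq:wide} it is an equivalence if $E$ is $2^{j-1}$-excisive.
Writing $R^j=R_1\circ\dots\circ R_j$, we obtain a natural sequence
\[ E=R^0E\longrightarrow R^1E\longrightarrow R^2E\longrightarrow\cdots, \]
whose $j$-th map is $R^{j-1}$ applied to $E\to R_jE$.
Each $R^jE(\Sph)$ is a finite limit of values of $E$ on finite spectra.
Call an element of $E$ \emph{persistent} if it is non-zero in every $R^jE$.

\smallskip\noindent
\emph{Claim 1. Some functor $F$ with trivial Taylor tower has a persistent element $x$.}

Let $F_0(Y)=H\FF_2\otimes Y$, with its non-zero element $x$.
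We choose numbers $a_j$ inductively, and set $F_j=\Theta_{a_j}\circ F_{j-1}$, with the map $F_{j-1}\to F_j$ given by \eqref{eq:tate}.
For any such choice, $F_j$ takes finite spectra into $\mathcal B$.
It has the form $(N\otimes Y^{\otimes2^j})_{h\Gamma}$ for a spectrum $N$ with an action of a subgroup $\Gamma\le\Sigma_{2^j}$, and so it is $2^j$-homogeneous.

Suppose that $x$ is non-zero in $R^{j-1}F_{j-1}\simeq R^jF_{j-1}$.
By \eqref{eq:tate} we have
\[ R^jF_{j-1}(\Sph)\simeq\lim_aR^j(\Theta_a\circ F_{j-1})(\Sph). \]
All homotopy groups in this tower are finite, so there is no $\lim^1$-term.
We can therefore choose $a_j$ such that $x$ is non-zero in $R^jF_j$.

Let $F=\colim_jF_j$.
Then $P_nF\simeq\colim_jP_nF_j\simeq0$.
For fixed $i$, the element $x$ is non-zero in $R^iF_j$ for all $j\ge i$, and hence in $R^iF\simeq\colim_jR^iF_j$.
This proves the claim.

\smallskip\noindent
\emph{Claim 2. A persistent element of $E$ has persistent image in $T_{\tau_l}E$, for every $l$.}

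If $l_{j+1}=l$, then $R^jE\to R^{j+1}E$ factors through $R^jT_{\tau_l}E$, so the element is non-zero there.
As such $j$ are arbitrarily large, the claim follows.

\smallskip
Now define a sequence $(E_\alpha)_{\alpha\le\omega_1}$ with $E_0=F$, taking colimits at limit ordinals, and setting $E_{\alpha+1}=T_{\tau_l}E_\alpha$ when $\alpha=\lambda+l$ with $\lambda$ zero or a limit.
The image of $x$ is persistent in every $E_\alpha$, by Claim~2 and because each $\pi_0R^j(-)(\Sph)$ preserves filtered colimits.
In particular it is non-zero in $F'=E_{\omega_1}$.

Let $X$ be $\tau_l$-cocartesian.
The total fiber of a diagram on the codomain of $\tau_l$ is a countable limit, so it commutes with $\omega_1$-filtered colimits of spectra.
Thus $\tfib F'X\simeq\colim_{\alpha<\omega_1}\tfib E_\alpha X$.
The maps from stage $\lambda+l$ to stage $\lambda+l+1$ are null and occur cofinally often, so this colimit vanishes.
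Hence $F'$ is $\tau_l$-excisive.
\end{proof}

\begin{theorem}\label{thm:many}
The wide shapes define uncountably many classes of excisive functors $\Sp\to\Sp$.
Uncountably many of these are not defined by any cube, finite or infinite.
\end{theorem}

\begin{proof}
Let $(\tau_l)_{l\in\NN}$ be any sequence of wide shapes.
Choose $F\to F'$ and $x$ as in Lemma~\ref{lem:survive}, and then a wide shape $\sigma$ as in Lemma~\ref{lem:kill}.
The functor $F'$ is excisive for every $\tau_l$ but not for $\sigma$.
So no sequence exhausts all classes.
The cubes, on the other hand, define only countably many classes by Proposition~\ref{prop:weakest}.
\end{proof}

\end{document}
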